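\documentclass[leqno,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathtt M}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathcal N}
\newcommand{\ind}{\mathbf 1}

\title{The tail of the derivative martingale under optimal assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a non-arithmetic branching random walk in the boundary case, we prove that the limit of the derivative martingale satisfies $\P(D_\infty>x)\sim 1/x$ under A\"id\'ekon's $L\log^2L$ condition alone. When the associated random walk has finite variance, this is exactly the condition for $D_\infty$ to be non-trivial. The theorems of Madaule and of Buraczewski, Iksanov and Mallein required higher moments. We do not assume finite variance, and we find a necessary and sufficient condition for the $1/x$ tail whenever the descending ladder heights are integrable. With infinite variance, non-triviality is no longer enough. The main step is that every non-trivial fixed point of the smoothing transform in the non-arithmetic boundary case has a regularly varying tail of index $-1$, with no further moment assumption. We also treat the arithmetic case.
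\end{abstract}

\noindent{\bf Key words:} branching random walk, derivative martingale, smoothing transform.

\noindent{\bf MSC subject classifications:} 60J80, 60G42, 60G50, 60K05.

\section{Introduction}

Let $\Theta$ be a point process on $\R$, possibly with infinitely many points. Start with one particle at $0$, and let each particle independently produce children whose displacements have the law of $\Theta$. We write $V(z)$ for the position of a particle $z$, $|z|$ for its generation, and $z_j$ for its ancestor in generation $j$. Our only standing assumption is that of the boundary case \cite{BK05}:
\begin{equation}\label{bc}
\E\sum_{|z|=1}1>1,\qquad \E\sum_{|z|=1}e^{-V(z)}=1,\qquad \E\sum_{|z|=1}V(z)e^{-V(z)}=0,
\end{equation}
where the last expectation converges absolutely. The walk is \emph{non-arithmetic} if there is no $d>0$ such that $\Theta$ is almost surely carried by $d\Z$. The variance $\sigma^2:=\E\sum_{|z|=1}V(z)^2e^{-V(z)}$ may be infinite.

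The additive and the derivative martingale are
\[
W_n:=\sum_{|z|=n}e^{-V(z)},\qquad D_n:=\sum_{|z|=n}V(z)e^{-V(z)}.
\]
Put $X:=W_1$ and $\tilde X:=\sum_{|z|=1}V(z)_+e^{-V(z)}$. If $\sigma^2<\infty$, then $D_n$ converges almost surely to a limit $D_\infty\ge0$ (Biggins and Kyprianou \cite{BK04}), and $\P(D_\infty>0)>0$ if and only if
\begin{equation}\label{aid}
\E\big[X(\log_+X)^2\big]+\E\big[\tilde X\log_+\tilde X\big]<\infty .
\end{equation}
Sufficiency is due to A\"id\'ekon \cite{Aid} and necessity to Chen \cite{Chen}. The limit is a fixed point of the smoothing transform:
\begin{equation}\label{fp}
Z\overset{(d)}=\sum_{|z|=1}e^{-V(z)}Z^{(z)},
\end{equation}
where the $Z^{(z)}$ are independent copies of $Z$, independent of $\Theta$. By a \emph{solution} of \eqref{fp} we always mean one with values in $[0,\infty)$ and $\P(Z>0)>0$.

Guivarc'h \cite{Gui} and Buraczewski \cite{Bur} proved that $x\P(Z>x)$ has a positive limit under power moment assumptions. Madaule \cite[Theorem 1.4]{Mad} reached the same conclusion for $D_\infty$, through the global minimum of the walk, when $\sigma^2<\infty$ and $\E[(X+\tilde X)(\log_+(X+\tilde X))^5]<\infty$. The best result known to us is the following.

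\begin{theorem}[Buraczewski, Iksanov and Mallein \cite{BIM}]
Assume that the walk is non-arithmetic, that $\sigma^2<\infty$ and that \eqref{aid} holds. Then $\E[D_\infty;D_\infty\le x]\sim\log x$. The difference $\E[D_\infty;D_\infty\le x]-\log x$ has a finite limit if and only if a further condition $\mathcal S^*$ holds, and in that case $x\P(D_\infty>x)\to1$.
\end{theorem}

Condition $\mathcal S^*$ asks for roughly one more logarithm than \eqref{aid}. It follows from $\E[X(\log_+X)^3+\tilde X(\log_+\tilde X)^2]<\infty$. It includes $\E[\tilde X(\log_+\tilde X)^2]<\infty$ and $\E\sum_{|z|=1}V(z)_-^3e^{-V(z)}<\infty$. We show that the tail requires neither $\mathcal S^*$ nor finite variance.

\begin{theorem}\label{main}
Assume that the walk is non-arithmetic and that \eqref{aid} holds. Then $D_n$ converges almost surely to a finite limit $D_\infty\ge0$, and
\begin{equation}\label{tail}
\lim_{x\to\infty}x\,\P(D_\infty>x)=1 .
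\end{equation}
\end{theorem}

When $\sigma^2<\infty$, Chen's theorem shows that this is optimal: either \eqref{tail} holds or $D_\infty=0$ almost surely.

\subsection{Regular variation and an exact criterion}

The first ingredient needs no moment beyond \eqref{bc}. It applies even when $D_n$ tends to $0$ or diverges.

\begin{theorem}\label{rv}
If the walk is non-arithmetic, then for every solution $Z$ of \eqref{fp} the function $x\mapsto x\P(Z>x)$ is slowly varying at infinity.
\end{theorem}

Next we determine when this function has a positive finite limit. Let $(S_n)$ be the centred random walk started at $0$ with step law
$F(B):=\E\sum_{|z|=1}e^{-V(z)}\ind_{\{V(z)\in B\}}$. Set
\[
\tau:=\inf\{n:S_n<0\},\quad \chi:=-S_\tau,\quad \mu:=\E\chi,\quad U(dy):=\sum_{n\ge0}\P(S_n\in dy,\ \tau>n).
\]
We write $U(x):=U([0,x])$ and $\U g(x):=\int_{[0,\infty)} g(x+y)\,U(dy)$. For $x\ge0$ let
\[
Y_x:=(1+x)X+\tilde X,\qquad \gamma(x):=\E\big[Y_x\min(1,e^{-x}Y_x)\big].
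\]

\begin{theorem}\label{crit}
Assume that the walk is non-arithmetic and that $\mu<\infty$. Then $D_n$ converges almost surely to a finite limit $D_\infty\geq0$, and the following are equivalent:
\begin{enumerate}
\item[(i)] $x\P(D_\infty>x)\to1$;
\item[(ii)] some solution of \eqref{fp} satisfies $\int_0^x\P(Z>u)\,du\sim c\log x$ with $c\in(0,\infty)$;
\item[(iii)] $\U\gamma(x)\to0$ as $x\to\infty$.
\end{enumerate}
Whether or not these hold, $\limsup_{x\to\infty} x\P(D_\infty>x)=1$ as soon as $\P(D_\infty>0)>0$.
\end{theorem}

The implication (ii)$\Rightarrow$(i) is the Tauberian step that the monotone density theorem does not provide; see \cite[Remark 1.3]{Mad}. The hypothesis $\mu<\infty$ holds whenever $\E[(S_1)_-^2]<\infty$. For $\mu=\infty$, where $D_n$ may diverge \cite{BM}, we prove only Theorem \ref{rv}.

One might hope that \eqref{tail} holds whenever $D_\infty$ is non-trivial, whatever the variance. This is false, even when the variance is only barely infinite.

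\begin{proposition}\label{cex}
Let $w:[0,\infty)\to[1,\infty)$ be non-decreasing and unbounded. There is a non-arithmetic branching random walk satisfying \eqref{bc}, with finitely many children per particle, $S_1\ge-1$ and $\E[S_1^2/w(|S_1|)]<\infty$, such that
\[
\liminf_{x\to\infty}x\P(D_\infty>x)=0,\qquad \limsup_{x\to\infty}x\P(D_\infty>x)=1 .
\]
\end{proposition}

Theorem \ref{main} follows from the criterion by a short computation.

\begin{proof}[Proof of Theorem \ref{main}]
Since $V(z)_-\le\log_+X$ for $|z|=1$, we have $\E[(S_1)_-^2]\le\E[X(\log_+X)^2]$. Hence $\mu<\infty$, by \eqref{sub} and \eqref{mu} below. Next,
\[
Y_t\min(1,e^{-t}Y_t)\le 4(1+t)X\min\big(1,e^{-t}(1+t)X\big)+4\tilde X\min(1,e^{-t}\tilde X).
\]
Comparing $X$ and $\tilde X$ with $e^{t/2}$ gives
\begin{equation}\label{gbar}
\gamma(t)\le\bar\gamma(t):=Ce^{-t/4}+4\E\big[X(1+2\log_+X);X>e^{t/2}\big]+4\E\big[\tilde X;\tilde X>e^{t/2}\big].
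\end{equation}
The function $\bar\gamma$ is non-increasing, and it is integrable on $[0,\infty)$ by \eqref{aid}. So by \eqref{sub}, $\U\gamma(x)\le U(1)\sum_{j\ge0}\bar\gamma(x+j)$, which is finite and tends to $0$. Theorem \ref{crit} applies.
\end{proof}

\begin{remark}
The weaker condition $\E[X\log_+X\,U(\log_+X)+\tilde X\,U(\log_+\tilde X)]<\infty$ also suffices. It gives $\mu<\infty$ by \eqref{mu} and $\U\bar\gamma(0)<\infty$ by \eqref{sub}, and then (iii) by dominated convergence. If $U(x)=O(x^{\alpha-1})$ with $1<\alpha<2$, it follows from the condition $\E[X(\log_+X)^\alpha+\tilde X(\log_+\tilde X)^{\alpha-1}]<\infty$ that He, Liu and Zhang \cite{HLZ} use for stable branching random walks.
\end{remark}

\subsection{The global minimum and the arithmetic case}

Let $\M:=\inf_zV(z)$. The proof in \cite{Mad} rests on the fact that a large $D_\infty$ comes from a low minimum, and it uses the fifth logarithmic moment to establish this. Here too \eqref{aid} is enough.

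\begin{proposition}\label{minprop}
Under the assumptions of Theorem \ref{main},
\[
\lim_{A\to\infty}\limsup_{x\to\infty}\P\big(|\M+\log x|>A\ \big|\ D_\infty>x\big)=0 .
\]
\end{proposition}

For arithmetic walks a periodic factor appears.

\begin{theorem}\label{lat}
Assume \eqref{aid}, and suppose that the support of $F$ generates $d\Z$. There is a non-increasing $q:(0,\infty)\to(0,\infty)$, with $q(e^dt)=e^{-d}q(t)$ and $\int_1^{e^d}q(t)\,dt=d$, such that
\[
\lim_{n\to\infty}e^{nd}\,\P(D_\infty>te^{nd})=q(t)
\]
at every continuity point of $q$. For some walks of this kind, $x\P(D_\infty>x)$ has no limit.
\end{theorem}

We work with Laplace transforms. The passage to a Poisson equation, and its analysis by ladder variables, go back to Durrett and Liggett \cite{DL} and were developed in \cite{Liu,BIM}. Compactness arguments are also a classical way to prove that $(1-\E e^{-tZ})/t$ is slowly varying; see \cite{DL,BK05}. What we add is to apply compactness to the \emph{second derivative} of the Laplace transform. We use only an inequality for this function, and recurrence of $(S_n)$ makes the inequality sufficient. This gives the tail without a second-order expansion of the truncated mean.

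Section \ref{sprel} gathers preliminary facts. Theorem \ref{rv} is proved in Section \ref{srv} and Theorem \ref{crit} in Section \ref{scrit}. Section \ref{smin} proves Proposition \ref{minprop} and Theorem \ref{lat}. The counterexample is built in Section \ref{scex}.

\paragraph{Convention:} The letters $c$ and $C$ stand for positive finite constants whose values can differ between occurrences.

\section{Preliminaries}\label{sprel}

Nothing in this section requires the walk to be non-arithmetic.

\subsection{The associated random walk and its renewal functions}

For measurable $g\ge0$, the many-to-one formula reads
\[
\E\sum_{|z|=n}e^{-V(z)}g(V(z_1),\dots,V(z_n))=\E\, g(S_1,\dots,S_n).
\]
By \eqref{bc}, $F$ is centred and $F\ne\delta_0$. Let $\mathbb G$ be the closed group generated by its support, so that $\mathbb G=\R$ in the non-arithmetic case. By the Chung--Fuchs theorem \cite{CF}, almost surely every point of $\mathbb G$ is a limit point of $(S_n)$. In particular $\tau<\infty$.

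We use the following standard facts \cite[Chapters XI and XII]{Fel}. By duality, $U$ is the renewal measure of the weak ascending ladder heights. Let $R$ be the renewal measure of $\chi$, including its unit atom at $0$. Again by duality, $R(dy)=\sum_{n\ge0}\P(-S_n\in dy,\ S_1,\dots,S_n<0)$. Write $R(x):=R([0,x])$, with $R(x)=0$ for $x<0$. For $x,y\ge0$,
\begin{equation}\label{sub}
U([y,y+x])\le U(x),\qquad U(x+y)\le U(x)+U(y),\qquad U(x)\le C(1+x),
\end{equation}
and the same bounds hold for $R$. Moreover $R(x)/x\to1/\mu$, and $R(x)=\E R(x+S_1)$ for $x\ge0$ (see \cite{Tan}). Finally,
\begin{equation}\label{mu}
\mu=\int_0^\infty\P(S_1<-t)\,U(t)\,dt,\qquad \E[S_n;\tau>n]=\E[\chi;\tau\le n]\uparrow\mu .
\end{equation}
The first formula is $\mu=\int\E[(y+S_1)_-]U(dy)$ combined with Fubini's theorem. The second follows from $\E S_{n\wedge\tau}=0$.

\subsection{The truncated martingale}

Following \cite{BK04,Aid}, for $a\ge0$ put
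\[
D_n^{(a)}:=\sum_{|z|=n}R(a+V(z))e^{-V(z)}\ind_{\{\min_{j\le n}V(z_j)\ge-a\}},
\]
and put $D_n^{(a)}:=0$ for $a<0$. This is a non-negative martingale with mean $R(a)$. Let $D_\infty^{(a)}$ be its limit. We repeat the usual argument to show that it needs only $\mu<\infty$. A symbol followed by $[z]$ refers to the branching random walk issued from $z$, shifted to start at $0$.

\begin{lemma}\label{conv}
We have $\P(\M<-a)\le e^{-a}$ for $a\geq0$. If $\mu<\infty$, then $D_n\to D_\infty\in[0,\infty)$ almost surely, and $\mu D_\infty^{(a)}\le D_\infty$ with equality on $\{\M\ge-a\}$. Furthermore $D_\infty=\sum_{|z|=1}e^{-V(z)}D_\infty[z]$ almost surely.
\end{lemma}

\begin{proof}
If $\M<-a$ then $\sup_nW_n>e^a$, so the first claim follows from the maximal inequality. Since $\E[W_n;\M\ge-a]\le\P(\min_{j\le n}S_j\ge-a)\to0$, the limit of $W_n$ is $0$. Hence $\inf_{|z|=n}V(z)\to\infty$, and
\[
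D_n^{(a)}\le\sum_{|z|=n}R(a+V(z))e^{-V(z)}=(\mu^{-1}+o(1))D_n ,
\]
with equality on $\{\M\ge-a\}$. As $\M>-\infty$, this proves the second claim.

For the last one, write $D^{(a)}_{n+1}=\sum_{|z|=1}e^{-V(z)}D_n^{(a+V(z))}[z]$. Given $\Theta$, the terms have summable means that do not depend on $n$. We may therefore let $n\to\infty$ term by term, the sum converging in probability. Restrict the resulting identity to $\{\M\ge-a\}$ and let $a\to\infty$.
\end{proof}

\subsection{Laplace transforms}

Let $\omega(s):=\min(s,s^2)$, so that $\gamma(x)=e^x\E\,\omega(e^{-x}Y_x)$. The function $\omega$ is non-decreasing and $2$-Lipschitz on $[0,\infty)$. It satisfies $\omega(bs)\le\max(b,b^2)\omega(s)$ and $\omega(s+t)\le4\omega(s)+4\omega(t)$.

If $g_i\in[0,1]$ and $\Sigma=\sum g_i<\infty$, then $0\le e^{-\Sigma}-\prod(1-g_i)\le\sum g_i^2$ and $\omega(\Sigma)/3\le\Sigma-1+e^{-\Sigma}\le\omega(\Sigma)$. Thus
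\begin{equation}\label{elem}
\tfrac13\omega(\Sigma)-\sum g_i^2\ \le\ \Sigma-1+\prod(1-g_i)\ \le\ \omega(\Sigma).
\end{equation}
The middle term is also non-negative.

Let $g:\R\to[0,1]$ be measurable with $h(x):=e^xg(x)\le b(1+x_+)$, and define
\[
\N g(x):=e^x\,\E\Big[\sum_{|z|=1}g(x+V(z))-1+\prod_{|z|=1}\big(1-g(x+V(z))\big)\Big]\ge0 .
\]
By the many-to-one formula,
\begin{equation}\label{lin}
e^x\Big(1-\E\prod_{|z|=1}\big(1-g(x+V(z))\big)\Big)=\E h(x+S_1)-\N g(x).
\end{equation}
For $x\ge0$ we have $\sum_{|z|=1} g(x+V(z))\le be^{-x}Y_x$, so \eqref{elem} gives
\begin{equation}\label{Nup}
\N g(x)\le b\,\E\big[Y_x\min(1,be^{-x}Y_x)\big]\le\max(b,b^2)\gamma(x).
\end{equation}

To a solution $Z$ of \eqref{fp} we attach the functions
\begin{equation}\label{defH}
f(x):=1-\E e^{-e^{-x}Z},\qquad H(x):=e^xf(x)=\int_0^\infty e^{-e^{-x}u}\,\P(Z>u)\,du .
\end{equation}
The function $H$ is smooth, and $0<H'(x)\le H(x)\le e^x$. Equation \eqref{fp} says that $1-f(x)=\E\prod_{|z|=1}(1-f(x+V(z)))$. Hence, if $H(x)\le C(1+x_+)$, formula \eqref{lin} becomes the Poisson equation
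\begin{equation}\label{poisson}
\E H(x+S_1)-H(x)=G(x),\qquad G:=\N f .
\end{equation}

Part (a) of the next lemma is a non-triviality criterion of the type of \cite[Theorem 2.1]{BK04}.

\begin{lemma}\label{nontriv}
Assume $\mu<\infty$.

(a) If $\U\gamma(0)<\infty$, then $\P(D_\infty>0)>0$.

(b) If $\P(D_\infty>0)>0$ and $Z=D_\infty$, then $H(x)\le\mu R(x)+1$ and $\limsup_{x\to\infty} H(x)/x=1$.
\end{lemma}

\begin{proof}
(a) Fix $\lambda\in(0,1)$. Let $f_n(x):=1-\E\exp(-\lambda e^{-x}D_n^{(x)})$ and $h_n(x):=e^xf_n(x)$. Then $0\le h_n(x)\le\lambda R(x)\le\lambda b(1+x_+)$ for a constant $b$. For $x\ge0$, the branching property, \eqref{lin} and \eqref{Nup} give
\[
h_{n+1}(x)\ge\E h_n(x+S_1)-\lambda\gamma_\lambda(x),\qquad \gamma_\lambda(x):=b\,\E\big[Y_x\min(1,\lambda be^{-x}Y_x)\big].
\]
Also $h_0(x)\ge\lambda R(x)-e^{-x}R(x)^2\ge\lambda R(x)-C$. Iterating, and using $\E[R(S_n);\tau>n]=1$, we get
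\[
h_n(0)\ge\lambda-C\,\P(\tau>n)-\lambda\,\U\gamma_\lambda(0).
\]
Hence $1-\E\exp(-\lambda D_\infty^{(0)})\ge\lambda(1-\U\gamma_\lambda(0))$. By dominated convergence the right side is positive for small $\lambda$. Lemma \ref{conv} concludes.

(b) For $x\ge0$, Lemma \ref{conv} and Fatou's lemma give
\[
H(x)\le\E[D_\infty;\M\ge-x]+e^x\P(\M<-x)\le\mu R(x)+1 .
\]
For $x<0$ the bound is trivial. So $\limsup H(x)/x\le1$. If the inequality were strict, there would be $\beta\in(0,1)$ with $1-f(v)\ge\exp(-\beta ve^{-v})$ for all large $v$. Now $\E e^{-D_\infty}=\E\prod_{|z|=n}(1-f(V(z)))$ and $\inf_{|z|=n}V(z)\to\infty$. Fatou's lemma would give $\E e^{-D_\infty}\ge\E e^{-\beta D_\infty}$, which is impossible.
\end{proof}

\section{Regular variation of the tail}\label{srv}

Fix a solution $Z$ of \eqref{fp}, and put
\[
L(t):=\E[Z^2e^{-tZ}],\qquad K(x):=e^{-x}L(e^{-x})\in(0,\infty).
\]

\begin{lemma}\label{harnack}
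For every $y\in\mathbb G$, $K(x+y)/K(x)\to1$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Realize $Z$ as the right side of \eqref{fp}, and let
\[
\Pi_x:=\E\big[e^{-e^{-x}Z}\,\big|\,\Theta\big]=\prod_{|z|=1}\big(1-f(x+V(z))\big),\qquad
F_x(B):=\E\Big[\Pi_x\sum_{|z|=1}e^{-V(z)}\ind_{\{V(z)\in B\}}\Big].
\]
Since $Z$ is finite, $\Pi_x$ is positive and increases to $1$ as $x\to\infty$. So the measures $F_x$ are equivalent to $F$ and increase to $F$.

We have $Z^2\ge\sum_{|z|=1}e^{-2V(z)}(Z^{(z)})^2$. Also, by independence,
\[
\E\big[(Z^{(z)})^2e^{-e^{-x}Z}\,\big|\,\Theta\big]=L(e^{-x-V(z)})\prod_{z'\ne z}\big(1-f(x+V(z'))\big)\ge L(e^{-x-V(z)})\,\Pi_x .
\]
Multiplying by $e^{-x-2V(z)}$, summing over $z$ and taking expectations, we obtain
\begin{equation}\label{super}
K(x)\ge\int K(x+s)\,F_x(ds),\qquad x\in\R .
\end{equation}

Choose $\delta>0$ with $F([\delta,1/\delta])>0$. Since $e^xK(x)$ is non-decreasing, \eqref{super} gives $K(x)\ge e^{-1/\delta}F_0([\delta,1/\delta])K(x+\delta)$ for $x\ge0$. Iterating this and using the same monotonicity, we see that $\sup_{x\ge0}K(x+y)/K(x)$ is locally bounded in $y\in\R$.

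Let $x_n\to\infty$. The functions
\[
t\longmapsto\frac{L(te^{-x_n})}{L(e^{-x_n})}=\frac{K(x_n-\log t)}{t\,K(x_n)}
\]
are convex on $(0,\infty)$ and locally bounded, uniformly in $n$. So along a subsequence, $K(x_n+\cdot)/K(x_n)$ converges locally uniformly to a continuous $k\ge0$ with $k(0)=1$. By \eqref{super} and Fatou's lemma, $k(y)\ge\int k(y+s)F_x(ds)$ for all $x$ and $y$. Letting $x\to\infty$ gives $k(y)\ge\E k(y+S_1)$.

Thus $k(S_n)$ is a non-negative supermartingale, and it converges almost surely. Every point of $\mathbb G$ is a limit point of $(S_n)$, so $k$ is constant on $\mathbb G$, equal to $k(0)=1$. As the sequence $(x_n)$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rv}]
By Lemma \ref{harnack}, $\ell(u):=K(\log u)$ is slowly varying, and $L(t)=\ell(1/t)/t$. Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT} gives $m(u):=\E[Z^2;Z\le u]\sim u\ell(u)$. Integration by parts and Karamata's integral theorem then give
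\[
\P(Z>u)=\int_{(u,\infty)}v^{-2}\,dm(v)=-\frac{m(u)}{u^2}+2\int_u^\infty\frac{m(v)}{v^3}\,dv\sim\frac{\ell(u)}u .\qedhere
\]
\end{proof}

We record two consequences for non-arithmetic walks. Since $H'(x)=e^{-x}\int_0^\infty e^{-e^{-x}u}\,u\P(Z>u)\,du$, the Abelian half of Karamata's theorem yields
\begin{equation}\label{equiv}
H'(x)\sim K(x)\sim e^x\P(Z>e^x),\qquad x\to\infty .
\end{equation}
Moreover $H(x)\ge\int_{x-B}^xH'\sim BH'(x)$ for each $B>0$, so $(\log H)'\to0$. Therefore
\begin{equation}\label{ratio}
\frac{H'(x+y)}{H'(x)}\to1\quad\text{and}\quad\frac{H(x+y)}{H(x)}\to1\qquad(x\to\infty,\ y\in\R).
\end{equation}

\section{The criterion for a $1/x$ tail}\label{scrit}

In this section $\mu<\infty$.

\subsection{An asymptotic formula for the tail}

\begin{lemma}\label{key}
Let $Z$ be a solution of \eqref{fp} with $\theta:=\limsup_{x\to\infty}H(x)/x<\infty$, and put
\[
\psi(x):=H(x)-\E H(x-\chi),\qquad \kappa(x):=\psi(x)+\U G(x).
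\]

(a) For every $x\in\R$, $\ \mu\liminf_{y\to\infty}H(y)/y\le\kappa(x)\le\mu\theta$.

(b) If the walk is non-arithmetic, then $\limsup_{x\to\infty}H'(x)=\theta$ and
\begin{equation}\label{formula}
H'(x)=\theta-\mu^{-1}\U G(x)+o(1),\qquad x\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{poisson}, $H(x+S_n)-\sum_{j<n}G(x+S_j)$ is a martingale. It is integrable because $H$ and $G$ grow at most linearly. Stopping it at $n\wedge\tau$ gives
\[
\E[H(x+S_n);\tau>n]=H(x)-\E[H(x-\chi);\tau\le n]+\sum_{j<n}\E[G(x+S_j);\tau>j].
\]
By monotone convergence,
\begin{equation}\label{kappa}
\kappa(x)=\lim_{n\to\infty}\E[H(x+S_n);\tau>n].
\end{equation}
Since $\P(\tau>n)\to0$ and $\E[S_n;\tau>n]\to\mu$, part (a) follows.

Now let the walk be non-arithmetic. Given $x,x'$ and $\varepsilon>0$, \eqref{ratio} provides $C$ such that $H(x'+y)\le(1+\varepsilon)H(x+y)+C$ for all $y\ge0$. By \eqref{kappa}, $\kappa(x')\le(1+\varepsilon)\kappa(x)$. Hence $\kappa$ is a constant. Next,
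\[
\psi(x)=\int_0^\infty\P(\chi>y)H'(x-y)\,dy .
\]
By \eqref{ratio} and Fatou's lemma, $\liminf\psi(x)/H'(x)\ge\mu$. Since $\psi\le\kappa$, we get
\[
\mu\limsup_{x\to\infty} H'(x)\le\kappa\le\mu\theta\le\mu\limsup_{x\to\infty} H'(x).
\]
So all these quantities are equal. In particular $H'$ is bounded on $\R$, and $H'(x-y)-H'(x)\to0$ for each $y$ by \eqref{ratio}. Dominated convergence gives $\psi(x)=\mu H'(x)+o(1)$, which is \eqref{formula}.
\end{proof}

By \eqref{Nup}, $G\le C\gamma$ on $[0,\infty)$. We also need a bound in the other direction.

\begin{lemma}\label{lower}
Let $Z$ be a solution of \eqref{fp} with $0<\liminf H(x)/x\le\limsup H(x)/x<\infty$. Then $\U\gamma(x)\le C\,\U G(x)+o(1)$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Let $x\ge1$, and set
\[
\Sigma:=\sum_{|z|=1}f(x+V(z)),\qquad Y'_x:=\sum_{|z|=1}(1+x+V(z)_+)e^{-V(z)}\ind_{\{V(z)\ge-x/2\}} .
\]
As $H(y)\ge c(1+y)$ for $y\ge0$, we have $\Sigma\ge ce^{-x}Y'_x$. The properties of $\omega$ and \eqref{elem} give
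\begin{align*}
\gamma(x)&\le Ce^x\E\,\omega(\Sigma)+2\E[Y_x-Y_x']\\
&\le CG(x)+Ce^x\,\E\sum_{|z|=1}f(x+V(z))^2+2(1+x)\P(S_1<-x/2).
\end{align*}
The middle term equals $C\,\E[(Hf)(x+S_1)]$. Since $(Hf)(y)=e^{-y}H(y)^2\le Ce^{-|y|/2}$, it is at most $Ce^{-x/4}+C\P(S_1<-x/2)$. Consequently
\[
\gamma(x)\le CG(x)+C\rho(x),\qquad \rho(x):=e^{-x/4}+\int_{x/4}^\infty\P(S_1<-t)\,dt .
\]
The function $\rho$ decreases to $0$. By \eqref{sub} and \eqref{mu},
\[
\U\rho(0)\le C+\int_0^\infty\P(S_1<-t)\,U(4t)\,dt\le C+4\mu .
\]
So $\U\rho(x)\to0$ by dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{crit}}

The convergence of $D_n$ is part of Lemma \ref{conv}. If $\P(D_\infty>0)>0$, then $D_\infty$ is a solution of \eqref{fp}, and $\theta=1$ by Lemma \ref{nontriv}(b). Lemma \ref{key}(b) and \eqref{equiv} then give $\limsup x\P(D_\infty>x)=1$.

(i)$\Rightarrow$(ii). Take $Z=D_\infty$.

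(ii)$\Rightarrow$(iii). By \eqref{defH} and Karamata's theorem, $H(x)\sim cx$. Integrating \eqref{formula} over $[x/2,x]$ gives $\int_{x/2}^x\U G=o(x)$. By Lemma \ref{lower}, $\int_{x/2}^x\U\gamma=o(x)$. For $t/2\le s\le t$ we have $Y_t\le2Y_s$, and so $\gamma(t)\le4\gamma(s)$. It follows that
\[
\U\gamma(x)\le\frac8x\int_{x/2}^x\U\gamma(s)\,ds\longrightarrow0 .
\]

(iii)$\Rightarrow$(i). Since $Y_t$ increases with $t$, we have $\gamma(y)\le e^x\gamma(x+y)$ for $x,y\ge0$. Hence $\U\gamma(0)<\infty$, and $D_\infty$ is non-trivial by Lemma \ref{nontriv}(a). For $Z=D_\infty$ we have $\theta=1$ and $\U G(x)\le C\,\U\gamma(x)\to0$. Now \eqref{formula} and \eqref{equiv} give (i). \hfill$\Box$

\section{Proofs of Proposition \ref{minprop} and Theorem \ref{lat}}\label{smin}

Assume \eqref{aid} and take $Z=D_\infty$. The estimates in the proof of Theorem \ref{main} did not use non-arithmeticity. So $\mu<\infty$, the function $\bar\gamma$ of \eqref{gbar} is integrable, and both parts of Lemma \ref{nontriv} apply.

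Choose $\delta>0$ with $\P(\chi\ge\delta)>0$. By Lemma \ref{key}(a), $\psi\le\mu$, so $H(x)-H(x-\delta)\le C$. By \eqref{defH}, this difference is at least $ce^x\P(D_\infty>e^x)$. Therefore
\begin{equation}\label{bdd}
\P(D_\infty>u)\le C/u,\qquad K(x)\le e^{-x}\E[\min(D_\infty,e^x)^2]\le C .
\end{equation}

\begin{lemma}\label{ladder}
There is a finite, non-increasing, integrable function $\eta$ on $[0,\infty)$ with the following property. If $k$ is measurable, $0\le k\le K$, and $k$ satisfies \eqref{super} in place of $K$, then
\[
k(x)\ge\E k(x-\chi)-\eta(x),\qquad x\ge0 .
\]
\end{lemma}

\begin{proof}
For $x\ge0$, the measure $F-F_x$ has mass
\[
\E[X(1-\Pi_x)]\le\E[X\min(1,Ce^{-x}Y_x)]\le Cg(x),\qquad g(x):=\bar\gamma(x)/(1+x).
\]
As $K$ is bounded, $k(x)\ge\E k(x+S_1)-Cg(x)$ for $x\ge0$. Optional stopping at $\tau$ gives the claim with $\eta:=C\,\U g$. This function is finite and non-increasing. By \eqref{sub}, $\int_0^\infty\U g=\int_0^\infty g(t)U(t)\,dt\le C\int_0^\infty\bar\gamma<\infty$.
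\end{proof}

\subsection{The global minimum}

\begin{proof}[Proof of Proposition \ref{minprop}]
For $A\ge0$ let
\[
k_A(x):=e^{-x}\E\big[D_\infty^2e^{-e^{-x}D_\infty};\ \M<A-x\big].
\]
Then $0\le k_A\le K$, and $k_A=K$ on $(-\infty,A)$ because $\M\le0$. Since $\M\le V(z)+\M[z]$, Lemma \ref{conv} gives
\[
D_\infty^2\ind_{\{\M<A-x\}}\ge\sum_{|z|=1}e^{-2V(z)}D_\infty[z]^2\,\ind_{\{\M[z]<A-x-V(z)\}} .
\]
So the proof of \eqref{super} applies to $k_A$.

Let $O_b>0$ be the overshoot at the first passage strictly above $b$ of the renewal process with steps distributed as $\chi$. Iterating Lemma \ref{ladder} until the argument falls below $A$, we get for $x\ge A$
\[
k_A(x)\ge\E K(A-O_{x-A})-\int_{[0,x-A]}\eta(x-y)R(dy).
\]
The integral is at most $R(1)\sum_{j\ge0}\eta(A+j)$. The family $(O_b)$ is tight, since $\P(O_b>t)\le R(1)\sum_{j\ge0}\P(\chi>t+j)$. Finally $K(x)\to1$, by Theorem \ref{main} and \eqref{equiv}. Hence $\varepsilon_A:=\sup_{x\ge A}(K(x)-k_A(x))$ tends to $0$ as $A\to\infty$.

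For $B>1$ and $x\ge A$, separate the event $\{D_\infty>Be^x\}$ and use \eqref{bdd} and Lemma \ref{conv}. This gives
\[
e^x\P\big(D_\infty>e^x,\ |\M+x|>A\big)\le e^B\varepsilon_A+C/B+e^{-A}.
\]
Let $x$, then $A$, then $B$ tend to infinity, and apply \eqref{tail}.
\end{proof}

\subsection{The arithmetic case}

\begin{proof}[Proof of Theorem \ref{lat}]
The function $r(x):=\sum_{j\ge0}\P(\chi>jd)K(x-jd)$ is bounded. By Lemma \ref{ladder},
\[
r(x)-r(x-d)=K(x)-\E K(x-\chi)\ge-\eta(x),\qquad x\ge0 .
\]
So $r(x+nd)$ converges as $n\to\infty$, for each $x$. By Lemma \ref{harnack} and dominated convergence, $r(x)=(\mu/d)K(x)+o(1)$. Hence $K(x+nd)$ converges too.

The measure $\nu_n(du):=e^{nd}u^2\,\P(e^{-nd}D_\infty\in du)$ has Laplace transform $t\mapsto K(nd-\log t)/t$. By the extended continuity theorem \cite[Section XIII.1]{Fel}, $\nu_n$ converges vaguely to a measure $\nu$. Together with \eqref{bdd}, this gives the asserted limit with $q(t):=\int_{(t,\infty)}u^{-2}\nu(du)$. Replacing $n$ by $n+1$ gives the scaling relation.

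By \eqref{defH} and \eqref{bdd}, $H(x)=\int_0^{e^x}\P(D_\infty>u)\,du+O(1)$. So $H(x)/x\to d^{-1}\int_1^{e^d}q$. This limit is $1$ by Lemma \ref{nontriv}(b). Monotonicity and scaling then show that $q>0$.

For the last assertion, let $d\ge2$ and let $\Theta$ be a Poisson process with intensity $\frac12e^{-d}\delta_{-d}+\frac12e^d\delta_d$. Then $S_1=\pm d$ with equal probabilities, so
\[
\chi=\mu=d,\qquad R(x)=\lfloor x/d\rfloor+1\quad(x\ge0),\qquad U=2\sum_{j\ge0}\delta_{jd}.
\]
Lemma \ref{nontriv}(b) gives $H(y)\le y_++d+1$ and, by continuity, $H((n+1)d)\le(n+1)d+1$. Put $x_j:=(j+\frac12)d$. Since $H(x)\sim x$, Lemma \ref{key}(a) gives $H(x)-H(x-d)=d-\U G(x)$. Summing over $x_0,\dots,x_n$, we find
\[
H(x_n)\ge(n+1)d-2\sum_{j\ge0}(j+1)G(x_j).
\]
We have $|x_j\pm d|\ge x_j/3$ and $x_j+2d+1\le6x_j$. Also $(Hf)(y)\le e^{-|y|}(y_++d+1)^2$. By \eqref{elem} and the second moment formula for Poisson sums,
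\[
G(x_j)\le e^{-x_j}\big(\E H(x_j+S_1)\big)^2+\E[(Hf)(x_j+S_1)]\le72\,x_j^2e^{-x_j/3}.
\]
Thus, if $d>4$ is large enough, $H((n+1)d)-H(x_n)\le2$ for all $n\geq0$. If $x\P(D_\infty>x)$ had a limit, that limit would be $1$, and this difference would tend to $d/2>2$.
\end{proof}

\section{Proof of Proposition \ref{cex}}\label{scex}

We first choose a step law for which, along a sequence $L_k$, most of the mass of $U$ on $[0,L_k]$ lies far below $L_k$. We then add rare families of about $e^{L_k/2}$ children. They contribute little to $\U\gamma(0)$ but much to $\U\gamma(L_k/8)$.

\paragraph{The step law.}
Let $s_0:=1$ and $s_k:=4^k\sum_{j<k}s_j$. For $k\ge1$, choose $A_k$ increasing so fast that, with $p_k:=s_k/A_k^2$,
\[
A_k\ge(2^{k+3}s_k)^2,\qquad w(A_k)\ge2^ks_k,\qquad p_{k+1}\le p_k/2 .
\]
Then $\sum_{k\ge1} p_kA_k^{3/2}\le1/8$. Put $L_k:=2^{-k}A_k\ge2^{k+6}$ and
\[
F:=\tfrac12\delta_0+\sum_{k\ge1}p_k\delta_{A_k}+\Big(\tfrac12-\sum_{k\ge1}p_k\Big)\mathrm{Unif}[-b,0],
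\]
where $b$ is chosen to make $F$ centred. Then $0<b\le2/3$. The law $F$ is non-arithmetic and has a moment of order $3/2$. Also $\int y^2w(|y|)^{-1}F(dy)<\infty$. Since $\chi\le1$, we have $\mu\le1$ and $R([0,t))\ge t$.

Let $\chi^+$ be the first weak ascending ladder height. Its law is $\P(\chi^+\in B)=\int F(B+y)R(dy)$ for $B\subset[0,\infty)$. Therefore
\begin{align*}
q_k&:=\P(\chi^+>L_k)\ge p_kR([0,A_k/2))\ge p_kA_k/2,\\
m_k&:=\E[\chi^+;\chi^+\le L_k]\le C\sum_{j\ge1}p_j\min(A_j,L_k)^2\le C4^{-k}s_k\le C2^{-k}L_kq_k .
\end{align*}
Wald's identity, applied to the ladder steps truncated at $L_k$, gives $U(L_k)\ge L_k/(m_k+L_kq_k)\ge c/q_k$. If the sum of the first $n$ ladder steps is at most $L_k$, then so is each of them. Hence
\[
\int_{[0,L_k]}y\,U(dy)\le\sum_{n\ge1}nm_k(1-q_k)^{n-1}=\frac{m_k}{q_k^2}.
\]
Combining these bounds with $L_k\ge2^k$, we obtain
\begin{equation}\label{thin}
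\int_{[0,L_k]}(1+y)\,U(dy)\le C2^{-k}L_kU(L_k).
\end{equation}

\paragraph{The reproduction law.}
Let $n_k:=\lfloor e^{L_k/2}\rfloor$ and $\varepsilon_k:=\delta k/(L_kU(L_k))$, with $\delta>0$ so small that $\sum\varepsilon_k\le1/2$. Let $N$ be a non-negative integer variable whose law, restricted to the positive integers, is
\[
\sum_{k\geq1}\frac{\varepsilon_k}{n_k}\delta_{n_k}+\Big(\frac12-\sum_{k\geq1}\varepsilon_k\Big)\delta_1 .
\]
Then $\E N=1/2$. Independently of $N$, draw $\zeta$ from the probability law $2F-\delta_0$. Given $\zeta$, draw a Poisson variable $N'$ with mean $e^\zeta/2$. Define
\[
\Theta:=N\delta_0+N'\delta_\zeta .
\]
The associated step law is $F$. Also $\E[N+N']=\int e^yF(dy)>1$ by Jensen's inequality. Thus \eqref{bc} holds.

\paragraph{The limit is non-trivial.}
We have $Y_t=(1+t)N+Q_t$, where $Q_t:=(1+t+\zeta_+)e^{-\zeta}N'$. Since $\zeta\ge-1$, the conditional moment $\E[(e^{-\zeta}N')^2\,|\,\zeta]$ is bounded. So $\E Q_t^{3/2}\le C(1+t)^{3/2}$. As $\omega(s)\le s^{3/2}$, this gives $e^t\E\,\omega(e^{-t}Q_t)\le Ce^{-t/4}$. It follows that
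\[
\gamma(t)\le Ce^{-t/4}+4\sum_k\varepsilon_k\min\big(1+t,(1+t)^2n_ke^{-t}\big)\le Ce^{-t/4}+4(1+t)\sum_k\varepsilon_k\ind_{\{t\le L_k\}} .
\]
By \eqref{thin}, $\U\gamma(0)\le C+C\sum_kk2^{-k}<\infty$. Lemma \ref{nontriv}(a) shows that $D_\infty$ is non-trivial, and Theorem \ref{crit} gives $\limsup x\P(D_\infty>x)=1$.

\paragraph{The tail oscillates.}
If $0\le t\le L_k/4$ and $N=n_k$, then $Y_t\ge(1+t)n_k\ge e^t$. So $\gamma(t)\ge t\varepsilon_k$ for such $t$, and \eqref{sub} gives
\[
\U\gamma(L_k/8)\ge\varepsilon_k\frac{L_k}8\,U(L_k/8)\ge\frac{\delta k}{64}\longrightarrow\infty .
\]
On the other hand, for $Z=D_\infty$ we have $\U G\le\mu$ by Lemma \ref{key}(a). In view of Lemma \ref{lower}, this forces $\liminf H(x)/x=0$. Hence $\liminf H'(x)=0$, and \eqref{equiv} yields $\liminf x\P(D_\infty>x)=0$. \hfill$\Box$

\end{document}
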